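\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Three-dimensional magnetic order in the spin-chain model of the metal--organic framework Tb(HCOO)$_{\mathbf 3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reflection inequalities are used to determine rigorously how magnetic order develops in the classical spin Hamiltonian proposed for Tb(HCOO)$_3$. This model has been thought to support a one-dimensionally ordered phase, in which ferromagnetic chains are arranged as in the disordered triangular Ising antiferromagnet. We prove that whenever its chains are magnetised, the model has a three-dimensionally ordered Gibbs state with the same moments. The magnetisations of second-neighbour chains can differ by no more than $24|J_\perp|/T$, which excludes the reported partially-ordered state from equilibrium. We then prove that the low-temperature phase is an up--up--down ferrimagnet with true Bragg peaks, selected by thermal fluctuations. As the inter-chain coupling vanishes, the temperature at which the chains become magnetised scales as $|J_\parallel|/\ln|J_\parallel/J_\perp|$. Weakening this coupling therefore opens no temperature window of purely one-dimensional ferromagnetism.
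\end{abstract}

\maketitle

An isolated spin chain with short-range interactions cannot order at any positive temperature, so order in a spin-chain compound must come from the coupling between chains. Geometric frustration appears to allow an intermediate case. If the chains are coupled antiferromagnetically on a triangular lattice, each might be held in order by its neighbours while their relative directions stay disordered, as in the ground state of the triangular Ising antiferromagnet (TIA) \cite{Wannier}. Whether such a phase can exist in equilibrium matters for the interpretation of diffuse scattering and for the design of low-dimensional magnets.

The metal--organic framework Tb(HCOO)$_3$ is a prominent candidate. Harcombe \emph{et al.}\ \cite{Harcombe} fitted a classical easy-axis Heisenberg Hamiltonian to its paramagnetic neutron scattering. From Monte Carlo simulations they concluded that this Hamiltonian enters a TIA-like state with one-dimensional (1D) order below about 1.6\,K, and they showed that such a state reproduces the measured pattern. They attributed its stability to the large ratio of intra- to inter-chain coupling, and suggested that a larger ratio might widen its temperature range. The TIA description has since been used for related and diluted formates \cite{Dixey,Falsaperna}.

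There are reasons to question the equilibrium interpretation. Fluctuations often lift accidental degeneracies \cite{Villain}. For Ising spins in a transverse field on the same lattice, Kamiya and Batista \cite{Kamiya} found an up--up--down ferrimagnet by perturbation theory and quantum Monte Carlo, with a spin-density wave at higher temperature (see also \cite{Chapon}). To our knowledge neither three-dimensional (3D) order nor its absence has been proved for the Hamiltonian of \cite{Harcombe}. The usual proofs of order by disorder \cite{BCK} need a mirror plane normal to every axis, and the rhombohedral lattice has none normal to its chains.

In this Letter we treat that Hamiltonian directly in the thermodynamic limit. We show that magnetised chains imply a 3D-ordered Gibbs state at the same temperature, and that the reported TIA state violates an inequality obeyed in equilibrium. Our main result is that the model has 3D ferrimagnetic order throughout a range of positive temperatures, and that this range shrinks only logarithmically as the chains are decoupled.

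We first describe the model, state the results, and introduce the reflection inequality on which they rest. Next we derive the constraints that hold at all temperatures and compare them with the values reported for Tb(HCOO)$_3$. We then establish the low-temperature phase, and close with the implications for the material. Two technical derivations are given in the Supporting Information (SI) at the end.

Label the Tb sites by $x\in\mathbb Z^3$ in the primitive rhombohedral basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Chains run along $\mathbf c=\mathbf e_1+\mathbf e_2+\mathbf e_3$ and form a triangular lattice. Site $x$ lies in layer $\ell_x=x_1+x_2+x_3$, and $\ell_x$ modulo 3 labels the three sublattices of chains. For classical unit spins the Hamiltonian is
\begin{equation}\label{ham}
\mathcal H=\sum_{\{x,y\}}J_{xy}\,\mathbf S_x\cdot\mathbf S_y-D\sum_x(S_x^z)^2 .
\end{equation}
Here $J_{xy}=-J<0$ for $y-x=\pm\mathbf c$, $J_{xy}=J_2\ge0$ for $y-x=\pm\mathbf e_i$, and $J_{xy}=J_3\ge0$ for $y-x=\pm(\mathbf c-\mathbf e_i)$. Each spin has one $J_2$ and one $J_3$ bond to each of six adjacent chains. We write $\kappa=J_2+J_3>0$ and $\beta=1/T$. The fit of \cite{Harcombe} corresponds to $J=|J_\parallel|=1.5(5)$\,K, $J_2=J_3=|J_\perp|=0.03(1)$\,K and $D=70(20)$\,K.

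By an \emph{equilibrium state} we mean a translation-invariant Gibbs state \cite{Georgii}. This covers every thermodynamic limit taken with periodic boundaries, and every periodic state once it is averaged over domains. In such a state the magnetisation $M_R$ of a chain $R$, the average of $S^z$ along its infinite length, exists with probability one. We call a Gibbs state \emph{symmetric} if it is invariant under $\mathbf c$ and under reflection of the sites in all the mirror planes $x_i-x_j\in\mathbb Z$. A symmetric state has the periodicity of the hexagonal cell, so a non-zero moment in it means 3D long-range order. We prove three statements.

(i) Take any $D$, any $T>0$ and any equilibrium state. With probability one, the magnetisations of any three mutually adjacent chains equal the three sublattice moments of some symmetric Gibbs state at the same temperature. Moreover, all second-neighbour chains $R,R'$ obey
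\begin{equation}\label{rigid}
|M_R-M_{R'}|\le 12\kappa/T .
\end{equation}

(ii) Suppose that
\begin{equation}\label{cond}
\varepsilon\equiv J-|J_2-2J_3|>0,\qquad D\ge10(2J+6\kappa).
\end{equation}
Both conditions hold over the whole range of fitted values. For each $\delta>0$ there is an $\alpha>0$, depending only on $\delta$, such that for
\begin{equation}\label{T0}
0<T\le T_0=\frac{\alpha\,\varepsilon}{\ln(D/\kappa)}
\end{equation}
every equilibrium state satisfies, for all $x$ and $y$,
\begin{equation}\label{lro}
\left|\langle S^z_xS^z_y\rangle-\frac19-\frac89\cos\frac{2\pi(\ell_x-\ell_y)}{3}\right|\le\delta .
\end{equation}
These are the correlations of the six \emph{ferrimagnetic patterns}, in which one sublattice is opposite to the other two.

(iii) If $6\kappa\,e^{2J/T}<T$, then $\langle S^z_xS^z_y\rangle$ decays exponentially and all $M_R$ vanish.

Our main tool uses the fact that no bond crosses a mirror plane. The mirrors divide the crystal into \emph{small prisms}, each with three chains as its edges and one site in every layer. Alternate mirrors divide it into \emph{large prisms}, each containing six chains and four small prisms. Let $b=1$ or $2$ be the side of the prism in use. Consider a slab of $n$ layers whose cross-section is a rhombus of $N$ small prisms. Its Hamiltonian may include mirror-symmetric surface terms, each lying within one small prism.

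A \emph{weight} $f$ is the exponential of a bounded function of the spins in a reference prism, possibly multiplied by a constraint fixing the signs of some $S^z_x$. Repeated reflection gives a copy $f^\Delta$ on each prism $\Delta$. Write $Z[F]$ for the slab partition function with $F$ inserted, and set
\[
z_n(f)=\lim_{N\to\infty}Z\Big[\prod_\Delta f^\Delta\Big]^{1/N},\qquad z_n=z_n(1).
\]
For any assignment of weights $f_\Delta$ from a finite list, we have the chessboard inequality (see SI)
\begin{equation}\label{chess}
Z\Big[\prod_\Delta f_\Delta^\Delta\Big]\le e^{o(N)}\prod_\Delta z_n(f_\Delta)^{b^2},
\end{equation}
uniformly in the assignment. The slab couples to the rest of the crystal only through its surface. Hence in any Gibbs state, for $N$ large enough,
\begin{equation}\label{chess2}
\Big\langle\prod_\Delta f_\Delta^\Delta\Big\rangle\le e^{KN}\prod_\Delta\left[\frac{z_n(f_\Delta)}{z_n}\right]^{b^2},
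\end{equation}
where $K$ depends on $T$ and the couplings but not on $n$. Chessboard estimates in general form are due to Fr\"ohlich \emph{et al.}\ \cite{FILS}. Their application to all periodic Gibbs states follows \cite{BK,Hadas}, and reflections in only two directions have been used for interfaces in \cite{Shlosman,Adhikari}.

To prove (i), let $O$ be a continuous function of finitely many spins in a small prism, and let $O_k$ be the average of $k$ successive translates of $O$ along $\mathbf c$. Choose $\zeta$ larger than the maximum of $\nu(O)$ over symmetric Gibbs states $\nu$. Now add $t$ times every reflected and $\mathbf c$-translated copy of $O$ to $-\beta\mathcal H$, and let $p(t)$ be the bulk change in $\ln Z$ per copy. The perturbed model has a symmetric Gibbs state $\nu_t$, obtained by averaging over the amenable symmetry group, and convexity gives $p(t)\le t\nu_t(O)$. Every limit of $\nu_t$ as $t\to0$ is a symmetric Gibbs state of $\mathcal H$, so $p(t)<t\zeta$ for some $t>0$.

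For large $k$ the weight $f=\exp[tk(O_k-\zeta)]$, on a slab just thick enough to hold it, therefore has $z_n(f)\le z_n$. Expanding the product and using Eq.~\eqref{chess2} gives $\langle\prod_\Delta(1+f^\Delta)\rangle\le(2e^K)^N$. Jensen's inequality then yields
\[
\frac1N\sum_\Delta\big\langle\max(O_k^\Delta-\zeta,0)\big\rangle\le\frac{K+\ln2}{tk}.
\]
In an equilibrium state the summands repeat with a cell of six prisms, so each tends to zero as $k\to\infty$. Thus $\lim_kO_k^\Delta\le\zeta$ with probability one, the limit existing by the ergodic theorem.

These limits, taken for a countable dense set of functions $O$, define a probability distribution $\rho_\Delta$ describing the statistics along $\Delta$. We have shown that $\rho_\Delta(O)\le\max_\nu\nu(O)$ for every $O$. The symmetric Gibbs states form a compact convex set, so by the separation theorem $\rho_\Delta$ is the restriction of one of them to $\Delta$. This proves the first part of (i).

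Second-neighbour chains $R,R'$ belong to small prisms $XYR$ and $XYR'$ that share a face. The corresponding symmetric states $\nu$ and $\nu'$ have the same distribution on the chains $X$ and $Y$. Fix $x\in X$, and set
\[
s=S^z_x,\quad g=\sum_{y\in X}J_{xy}S^z_y,\quad U=\sum_{y\notin X}J_{xy}S^z_y .
\]
Then $|U|\le6\kappa$, and symmetry gives $\nu(U)=3\kappa(M_Y+M_R)$ and $\nu'(U)=3\kappa(M_Y+M_{R'})$. Reversing $s$ multiplies the Boltzmann weight by $e^{2\beta s(U+g)}$. So for any bounded function $F$ of the spins on $X$,
\[
\nu\big(Fe^{2\beta s(U+g)}\big)=\nu\big(F|_{s\to-s}\big),
\]
and likewise for $\nu'$. The right-hand sides agree. It follows that the conditional average of $e^{tU}$ given $X$, with $t=2\beta s$, is the same in both states. Jensen's inequality and Hoeffding's lemma for a variable of range $12\kappa$ \cite{Hoeffding} give
\[
0\le\ln\nu(e^{tU}|X)-t\,\nu(U|X)\le \tfrac18t^2(12\kappa)^2,
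\]
and the same for $\nu'$. Since $0<|t|\le2\beta$ with probability one, $|\nu(U|X)-\nu'(U|X)|\le36\beta\kappa^2$. Averaging over $X$ and dividing by $3\kappa$ proves Eq.~\eqref{rigid}.

For Tb(HCOO)$_3$ at 1.5\,K the right-hand side of Eq.~\eqref{rigid} is 0.48, or 0.64 at the upper limit of the fitted coupling. The state proposed in \cite{Harcombe} has $|M_R|\simeq0.66$. As in any TIA state, a finite fraction of its second-neighbour chains are antiparallel, and for these pairs $|M_R-M_{R'}|\simeq1.32$. That state is therefore not an equilibrium state of Eq.~\eqref{ham}. More generally, if every chain has $|M_R|>6\kappa/T$, then the sign of $M_R$ is constant on each sublattice.

The size of the simulation cell offers a likely explanation. Its chains were 13 spins long, and an \emph{isolated} ring of 13 Ising spins has
\[
\langle M^2\rangle=\frac{e^{2\beta J}}{13}\,\frac{1-\tanh^{13}\beta J}{1+\tanh^{13}\beta J}.
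\]
At $T=J=1.5$\,K this is a root-mean-square magnetisation of 0.73, in a system with no phase transition.

We turn to the proof of (ii). From here on $C$ denotes a positive absolute constant whose value may change from line to line. Equations~\eqref{cond} and \eqref{T0} give $D/\kappa\ge60$ and $\theta\equiv T/D\le\alpha/80$, so $\theta$ is as small as we need. Write $S^z_x=\sigma_x(1-a_x)$ with $\sigma_x=\pm1$, and let $r_x$ be the length of the transverse component, so that $0\le a_x\le r_x^2$. When all the signs $\sigma_x$ are held fixed, the remaining fluctuations satisfy (see SI)
\begin{gather}
\langle r_x^4\rangle\le C\theta^2,\qquad \theta^2/C\le\Var_x(a_x)\le2\theta,\label{mom}\\
\Var(F)\le\tfrac54\sum_x\langle\Var_x(F)\rangle .\label{poinc}
\end{gather}
Here $\Var_x$ is the variance over $\mathbf S_x$ with all other spins fixed. These bounds also hold when bonds are weakened, and for the interpolating Hamiltonians used below.

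The first step is to split the energy of the signs into non-negative pieces. Let $\sigma_j$ be the sign in layer $j$ of a small prism. Within the prism, layer separations of 1, 2 and 3 correspond to $J_2$, $J_3$ and intra-chain bonds, which are shared by two, two and six prisms respectively. Define
\begin{align*}
u_j&=\frac J6(1-\sigma_j\sigma_{j+3})\\
&\quad+\frac{J_2-2J_3}{12}(\sigma_j-\sigma_{j+3})(\sigma_{j+1}-\sigma_{j+2}),\\
v_j&=\frac\kappa6(1+\sigma_j\sigma_{j+1}+\sigma_{j+1}\sigma_{j+2}+\sigma_j\sigma_{j+2}).
\end{align*}
In $\sum_j(u_j+v_j)$ the three kinds of bond have coefficients $J_2/2$, $J_3/2$ and $-J/6$. Up to a constant, therefore,
\begin{align}
\mathcal H={}&\sum_{\Delta}\sum_j(u_j+v_j)+D\sum_xr_x^2\nonumber\\
&+\sum_{\{x,y\}}J_{xy}(\mathbf S_x\cdot\mathbf S_y-\sigma_x\sigma_y).\label{split}
\end{align}
The term $u_j$ vanishes unless there is a \emph{kink}, $\sigma_j\ne\sigma_{j+3}$, in which case $u_j\ge\varepsilon/3$. The term $v_j$ vanishes unless its three signs are equal, in which case $v_j=2\kappa/3$. For a slab we keep exactly those terms of Eq.~\eqref{split} that lie within it. We normalise the single-spin measure so that $e^{-\beta Dr^2}$ integrates to one over a hemisphere.

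Each term in the last sum is at most $\frac32|J_{xy}|(r_x^2+r_y^2)$ in magnitude. By Eq.~\eqref{mom}, switching it off continuously changes $\ln Z$ at fixed signs by at most $C|J_{xy}|/D$. So a slab can be cut in two at a cost that does not grow as $T\to0$. If $f$ and $f'$ are sign constraints on the two parts, then
\begin{equation}\label{cut}
z_{n+n'}(ff')\le C\,z_n(f)\,z_{n'}(f').
\end{equation}
If the constraints force the terms $u_j,v_j$ straddling the cut to total at least $E$ per small prism, we gain a further factor $e^{-\beta E}$. If they force those terms to vanish, the reverse inequality holds with $1/C$ in place of $C$. In particular $\lambda=\lim_n z_n^{1/n}$ exists and $z_n\ge\lambda^n/C$. Switching off the whole of the last sum shows that $1/C\le\lambda\le C$.

The second step is to show that fluctuations select the ferrimagnet. Let $\pi$ fix one sign for each of the six chains of a large prism, in any way other than a ferrimagnetic pattern. We claim that
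\begin{equation}\label{gap}
z_n(\pi)\le C\lambda^ne^{-\gamma n},\qquad \gamma=\frac{\kappa^2}{C_0D^2},
\end{equation}
with $C_0\ge1$ an absolute constant. Let $\lambda_0\le\lambda$ be the growth rate per layer of a ferrimagnetic pattern, and $\lambda_\pi$ that of the pattern generated from $\pi$ by reflection. For a pattern in which all $u_j$ and $v_j$ vanish, the reverse of Eq.~\eqref{cut} bounds $z_n$ by $C$ times the $n$th power of its growth rate.

Suppose first that $\pi$ has three equal signs on one of its four triangles. This costs at least $(n-2)\kappa/6$ per small prism. Without its inter-chain terms, the last sum in Eq.~\eqref{split} is the same for all kink-free patterns. Fluctuations can therefore favour $\pi$ over the ferrimagnet by at most $Cn\kappa/D=C\theta\,n\beta\kappa$ in $\ln z_n$. For small $\theta$ the energy cost dominates, and Eq.~\eqref{gap} follows because $\beta\kappa\ge\kappa^2/D^2$.

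Otherwise $\pi$ is a TIA ground state. It then contains small prisms $XYR$ and $XYR'$ with $\sigma_R=-\sigma_{R'}$, which forces $\sigma_X=-\sigma_Y$. Attach the factor $e^{\beta G}$ to the first, where
\[
G=\frac\kappa2\,\sigma_R\sum_{y\in X\cup Y}S^z_y ,
\]
and attach the corresponding factor with $\sigma_{R'}$ to the second. The two factors cancel, so doing this in every large prism leaves the partition function unchanged. Now apply Eq.~\eqref{chess} with $b=1$. The signs on any one small prism reflect into a ferrimagnetic pattern, and half the prisms carry a factor. Hence $\lambda_\pi^2\le\lambda_0\lambda_G$, where $\lambda_G$ is the growth rate of a ferrimagnetic pattern with $e^{\beta G}$ on every prism.

We compare the bulk quantities $\lambda_G$ and $\lambda_0$ on a torus of $V$ sites whose side is a multiple of six. Let $R$, $X$ and $Y$ now denote whole sublattices. Since $\sum_{y\in X\cup Y}J_{xy}\sigma_y=0$ for $x\in R$, the $S^zS^z$ coupling of $R$ to $X\cup Y$ equals $W_1+W_2$, where
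\begin{align*}
W_1&=-3\kappa\,\sigma_R\sum_{y\in X\cup Y}\sigma_ya_y,\\
W_2&=\sigma_R\sum_{x\in R}\sum_{y\in X\cup Y}J_{xy}\sigma_ya_xa_y .
\end{align*}
The sum of $G$ over all prisms is exactly $W_1$. So if $\mathcal H=\mathcal H_0+W_1+W_2$ determines $\lambda_0$, then $\mathcal H_0+W_2$ determines $\lambda_G$. Take the transverse spin components as variables. Inversion through an $R$ site exchanges $X$ and $Y$, preserves $\mathcal H_0$, and reverses $W_1$ and $W_2$. Both therefore average to zero under $\mathcal H_0$. For $W=W_1+W_2$ or $W=W_2$, Taylor's formula gives
\[
\ln\frac{Z(\mathcal H_0+W)}{Z(\mathcal H_0)}=\beta^2\int_0^1(1-t)\Var_{\mathcal H_0+tW}(W)\,dt .
\]

Equations~\eqref{mom} and \eqref{poinc} give $\Var(W_2)\le C\kappa^2\theta^3V$. For a lower bound on $\Var(W_1)$, condition on all spins except every second site of the $X$ chains. The remaining $V/6$ spins are then independent, so Eq.~\eqref{mom} gives $\Var(W_1)\ge\kappa^2\theta^2V/C$. Finally, $\Var(W_1+W_2)\ge\frac12\Var(W_1)-\Var(W_2)$. For small $\theta$ we obtain
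\[
\ln(\lambda_0/\lambda_G)\ge\beta^2\kappa^2\theta^2/C=\kappa^2/(CD^2),
\]
which completes the proof of Eq.~\eqref{gap}. By Eq.~\eqref{T0}, the Boltzmann factor of a kink is small compared with this gain:
\begin{equation}\label{small}
q\equiv\gamma^{-1}e^{-\beta\varepsilon/3}\le C_0\,60^{\,2-1/(3\alpha)}
\end{equation}
for $\alpha\le1/6$, so $q\to0$ as $\alpha\to0$.

The third step makes up for the missing mirror normal to $\mathbf c$. We show that a slab gains only a bounded factor from its free surfaces:
\begin{equation}\label{free}
z_n\le C\lambda^n\quad\text{for all }n.
\end{equation}
This is immediate for $n<6$. For $n\ge6$, let $f$ fix the lowest three and highest three signs of a small prism, with neither triple constant. The six non-constant triples are related by cyclic shifts and overall reversal. We can therefore continue the top triple with period three for at most two layers, and then attach a translated and possibly reversed copy of the slab, so that every straddling $u_j$ and $v_j$ vanishes. Repeating this indefinitely and using the reverse of Eq.~\eqref{cut} gives $z_n(f)\le C\lambda^n$.

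In any other sign sequence, either all signs are equal, or one end has a run of exactly $j\ge3$ equal signs with $j<n$. The first case is covered by Eq.~\eqref{gap}. In the second, a kink straddles the end of the run. Cutting there and using Eq.~\eqref{gap} bounds $z_n$ for this constraint by $Ce^{-\beta\varepsilon/3}e^{-\gamma j}\lambda^jz_{n-j}$. Expanding over all these cases in every prism, Eq.~\eqref{chess} shows that $z_n$ is at most the sum of their contributions. Thus
\[
\frac{z_n}{\lambda^n}\le C+Cq\,\max_{n'<n}\frac{z_{n'}}{\lambda^{n'}} .
\]
Once $Cq\le\frac12$, Eq.~\eqref{free} follows by induction.

The last step is a Peierls argument. Let $L=\lceil L_0/\gamma\rceil$, with $L_0\ge3$ to be chosen. A \emph{block} is the part of an upward-pointing large prism, in any lateral position, with $jL<\ell\le(j+2)L$ for an integer $j$. Blocks are indexed by $\mathbb Z^3$, through a corner chain and $j$. A block is \emph{good} if its signs follow a ferrimagnetic pattern, and \emph{bad} otherwise. Nearest-neighbour blocks share sites of all three sublattices, so adjacent good blocks follow the same pattern. Blocks whose indices agree modulo 2 form one of eight \emph{classes}. Those in one class belong to a single tiling by large prisms, and occupy disjoint layers within each prism.

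A bad block either contains a kink, specified by one of at most $8L$ sign constraints, or follows one of at most 64 patterns $\pi$. Suppose that $f$ imposes $k_1$ kinks and $k_2$ patterns $\pi$ on distinct blocks of one class in one large prism. Cut the slab at each kink and at both ends of each pattern. A kink costs at least $\varepsilon/12$ per small prism. Applying Eq.~\eqref{gap} to the patterns and Eq.~\eqref{free} to all other pieces gives
\[
z_n(f)/z_n\le C\big(Ce^{-\beta\varepsilon/12}\big)^{k_1}\big(Ce^{-2\gamma L}\big)^{k_2}.
\]
Let $\chi_B$ indicate that all blocks in a set $B$ are bad. For any $B$ of one class inside the slab, we sum over the constraints and use Eq.~\eqref{chess2} with $b=2$ to obtain
\begin{equation}\label{eta}
\langle\chi_B\rangle\le e^{K'N}\eta^{|B|},\quad \eta=C\big(Le^{-\beta\varepsilon/3}+e^{-8\gamma L}\big),
\end{equation}
with $K'$ independent of $n$. Since $\eta\le C(L_0q+e^{-8L_0})$, we can make $\eta$ as small as we wish by choosing first $L_0$ and then $\alpha$.

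Translation invariance removes the prefactor in Eq.~\eqref{eta}. Fix a finite $B$ and place $k$ disjoint translates $B_i$ of the same class in the slab, with $k$ proportional to $nN$. Expanding $\prod_i(1+t\chi_{B_i})$ and using Jensen's inequality gives
\[
k\,\langle\chi_B\rangle\ln(1+t)\le K'N+k\ln\big(1+t\eta^{|B|}\big).
\]
Letting $N\to\infty$, $n\to\infty$ and $t\to0$ in turn shows that $\langle\chi_B\rangle\le\eta^{|B|}$. An arbitrary set has at least an eighth of its blocks in one class, so in general $\langle\chi_B\rangle\le\eta^{|B|/8}$.

Regard bad blocks as connected if their indices differ by at most one in each coordinate. At most $C^k$ connected sets of size $k$ contain or surround a given block, so for small $\eta$ all bad clusters are finite. If two blocks are not joined by a nearest-neighbour path of good blocks, then a connected bad set contains or surrounds one of them \cite{Timar}. Hence any two blocks, however distant, follow the same ferrimagnetic pattern with probability at least $1-C\eta^{1/8}$.

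Up to errors of order $\eta^{1/8}$, it follows that $\langle\sigma_x\sigma_y\rangle$ equals $1$ for sites on the same sublattice and $\langle\sigma_0\sigma_{\mathbf e_1}\rangle$ otherwise. In every ferrimagnetic pattern, the sign products on three successive bonds along $\mathbf e_1$ sum to $-1$. Translation invariance therefore gives $\langle\sigma_0\sigma_{\mathbf e_1}\rangle=-\frac13$ to the same accuracy. Replacing $\sigma_x$ by $S^z_x$ adds an error of at most $C\theta$. This proves (ii).

Statement (iii) follows from standard comparisons. Given all the transverse components, the signs form an Ising model with couplings of magnitude at most $|J_{xy}|$. Its correlations are bounded in magnitude by those of the ferromagnet with couplings $|J_{xy}|$ and plus boundary conditions \cite{Ginibre}. These in turn are bounded by sums over self-avoiding walks with weight $\tanh\beta|J_{xy}|$ per step \cite{Fisher}. A walk alternates between straight runs along a chain (possibly empty), of total weight $e^{2\beta J}$, and inter-chain steps, of total weight at most $6\beta\kappa$. The sum converges exponentially when $6\beta\kappa e^{2\beta J}<1$. For the central fitted values this holds at all $T\ge1.85$\,K.

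The low-temperature phase of Eq.~\eqref{ham} is thus ordered in all three dimensions. By Eq.~\eqref{lro}, all but a fraction $3\delta$ of its magnetic structure factor lies in true Bragg peaks. About $\frac89$ is at the reflections forbidden by rhombohedral centring, and about $\frac19$ is at the nuclear positions. Let $T^*$ be the supremum of the temperatures at which an equilibrium state has magnetised chains. Statement (i) shows that $T^*$ is also the onset of 3D order with non-zero sublattice moments. As $\kappa\to0$ at fixed $J$ and $D>20J$, statements (ii) and (iii) give
\begin{equation}
\alpha-o(1)\le\frac{T^*}{J}\ln\frac J\kappa\le2+o(1).
\end{equation}

These results have several consequences for Tb(HCOO)$_3$. The agreement between TIA configurations and the neutron data \cite{Harcombe} stands, but it cannot reflect equilibrium 1D order of the reported magnitude in the fitted model. It may instead reflect a long but finite correlation length, chains that have fallen out of equilibrium, or interactions absent from Eq.~\eqref{ham}. Dipolar coupling and quantum effects are examples of the last, and our proofs do not cover them. We have not evaluated $\alpha$ and do not claim that $T_0$ reaches 1.6\,K. Nor do we identify the phases between the ranges of (ii) and (iii). A spin-density wave with $M_R=0$, as in Ca$_3$Co$_2$O$_6$ \cite{Chapon,Kamiya}, is allowed there and would be worth testing against the data. For materials design, Eq.~\eqref{rigid} becomes stronger at a given temperature as $\kappa$ decreases. Within this model, separating the chains with longer ligands does not favour 1D order: any magnetisation that survives is tied more closely to the three-sublattice pattern.

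\section*{Supporting Information}

\emph{The chessboard inequality.} We use a different torus for each mirror direction. Consider first a periodic assignment $\mathcal A$ of weights whose sign constraints are consistent; for inconsistent constraints $Z=0$. Put $P(\mathcal A)=\lim N^{-1}\ln Z$. Sign constraints only change single-site measures, and all other terms are bounded and of finite range. So $P$ does not depend on the lateral boundary conditions.

Choose one family of parallel prism walls, and evaluate $P$ on a rectangular torus with one side along them and an even number of rows of prisms. Reflection in a wall fixes that wall and the opposite one. Given the spins on these two walls, the two halves of the unweighted system are independent mirror images. The measure is therefore reflection positive. The chessboard estimate in one direction \cite{FILS} states that the average of a product of row functions is at most the geometric mean of the averages obtained by reflecting each row function into every row. Thus $P(\mathcal A)$ is at most the mean of $P(\mathcal A_{\rm row})$ over rows, where $\mathcal A_{\rm row}$ is generated by reflecting one row. The mean frequency of each weight is unchanged.

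In $\mathcal A_{\rm row}$ the weight on a prism depends only on the coordinate of its centre along the row. A row of a second wall family, at $60^\circ$ to the first, meets each value of this coordinate twice in succession. Applying the estimate to the second family therefore gives an assignment of the same kind, with the same frequencies and every run of equal weights doubled in length. After $k$ repetitions the weights are constant on stripes of width proportional to $2^k$. Decoupling the stripes changes $P$ by $O(2^{-k})$. Letting $k\to\infty$ shows that $P(\mathcal A)$ is at most the average of $\ln z_n(f_\Delta)$ over the prisms of $\mathcal A$.

Finally, take any assignment on a rhombus, surround it with a corridor of weights $1$, and repeat it periodically. The corridor and the bonds across it contribute $O(\sqrt N)$ to $\ln Z$ per cell, uniformly in the assignment. This proves Eq.~\eqref{chess}.

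\emph{Fluctuations at fixed signs.} In every Hamiltonian used above, a single spin given all the others has density proportional to $e^{\beta\Phi}$ on its hemisphere, where
\[
\Phi(\mathbf S)=D(S^z)^2+\mathbf h\cdot\mathbf S .
\]
We may take this to be the upper hemisphere. The contribution of site $y$ to $\mathbf h$ is a $|J_{xy}|$-Lipschitz function of $\mathbf S_y$, with length at most $2|J_{xy}|$ and transverse part at most $|J_{xy}|r_y$. Equation~\eqref{cond} says that $\sum_y|J_{xy}|\le D/10$, so $|\mathbf h|\le D/5$.

Let $\mathbf S_*$ maximise $\Phi$. Comparison with the pole gives $Dr_*^2\le\sqrt2\,|\mathbf h|r_*$, so $S^z_*>0.95$. The maximum is therefore interior and obeys $2DS_*^z\hat{\mathbf z}+\mathbf h=2\omega\mathbf S_*$ for a multiplier $\omega$. The components of this equation give $|\omega-D|\le0.11D$ and $r_*\le|\mathbf h_\perp|/D\le\frac15$. On the sphere we then have the identity
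\[
\Phi(\mathbf S_*)-\Phi(\mathbf S)=\omega|\mathbf S-\mathbf S_*|^2-D(S^z-S^z_*)^2 .
\]
In terms of the polar angles $\vartheta\le\pi/2$ and $\vartheta_*$,
\[
(S^z-S_*^z)^2\le\sin^2\!\Big(\frac{\vartheta+\vartheta_*}2\Big)|\mathbf S-\mathbf S_*|^2 .
\]
The squared sine is at most $(1+r_*)/2\le0.6$, and tends to $r_*^2\le0.04$ as $\mathbf S\to\mathbf S_*$. So the ratio of $\Phi(\mathbf S_*)-\Phi(\mathbf S)$ to $D|\mathbf S-\mathbf S_*|^2$ lies between 0.29 and 1.11 everywhere, and its lower limit at $\mathbf S_*$ is at least 0.85. Laplace's method in two dimensions gives, for small $\theta$ and uniformly in $\mathbf h$,
\begin{equation}\label{single}
\langle|\mathbf S-\mathbf S_*|^2\rangle_x\le2\theta,\qquad\langle|\mathbf S-\mathbf S_*|^4\rangle_x\le C\theta^2,
\end{equation}
and bounds the density of $\mathbf S$ by $C/\theta$. Area on the sphere projects to uniform measure in $S^z$, so $a_x$ also has density at most $C/\theta$. Its variance is therefore at least $\theta^2/C$, and by Eq.~\eqref{single} it is at most $2\theta$.

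Minkowski's inequality and $r_*\le|\mathbf h_\perp|/D$ give
\[
\langle r_x^4\rangle^{1/4}\le C\theta^{1/2}+\tfrac1{10}\sup_y\langle r_y^4\rangle^{1/4}.
\]
Taking the supremum over $x$ completes Eq.~\eqref{mom}. This moment bound applies equally in any infinite-volume Gibbs state, by conditioning on $\sigma_x$ and all the other spins.

For a 1-Lipschitz function $\phi$, the derivative of $\langle\phi\rangle_x$ with respect to $\mathbf h$ along a unit vector $\hat{\mathbf n}$ is $\beta\operatorname{Cov}_x(\phi,\hat{\mathbf n}\cdot\mathbf S)$. By Eq.~\eqref{single} its magnitude is at most $2/D$. Hence moving $\mathbf S_y$ by a distance $d$ moves the conditional law of $\mathbf S_x$ by at most $(2|J_{xy}|/D)\,d$ in the Wasserstein metric. The matrix of these Dobrushin coefficients has row sums, and so spectral radius $\varrho$, at most $\frac15$. Theorem~2.1 of Wu \cite{Wu} states that a finite system of bounded spins with $\varrho<1$ satisfies $(1-\varrho)\Var(F)\le\sum_x\langle\Var_x(F)\rangle$ for every square-integrable $F$. This gives Eq.~\eqref{poinc}.

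\end{document}
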